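\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newenvironment{dem}{\noindent\textbf{Proof.}\ }{\hfill$\Box$\medskip}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\def\Da{\mathcal D}
\def\Ga{\mathcal G}
\def\Ha{\mathcal H}
\def\Ma{\mathcal M}
\def\bA{\mathbf A}
\def\bB{\mathbf B}
\def\mun{\hat\mu^N}
\def\cxm{\C\langle X_1,\dots,X_m\rangle}

\title{A short proof that matrix models count planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Abstract}
Guionnet and Maurel-Segala proved that the Schwinger-Dyson equations of a small potential have a unique bounded solution, that it enumerates colored planar maps, and that it is the limit of the matrix model when the potential is convex. We give a short, self-contained proof. A spanning tree reduces the existence and analyticity of the solution, with the optimal condition on the growth of its moments, to one scalar inequality. The convergence of the matrix model follows from integration by parts, without Brascamp-Lieb or concentration inequalities.

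\medskip\noindent
{\it Keywords:} Random matrices, Schwinger-Dyson equations, planar maps.

\medskip\noindent
{\it Mathematics Subject Classification:} 60B20, 46L54, 05C30.

\section{Introduction}

The link between random matrices and planar combinatorics goes back to Wigner \cite{Wig}, whose limiting moments are the Catalan numbers. After 't Hooft \cite{tH} and Br\'ezin, Itzykson, Parisi and Zuber \cite{BIPZ}, perturbed Gaussian matrix integrals became a standard tool for counting maps, at the level of formal series. For one matrix, these series were shown to give the true asymptotics in \cite{APS,EML}. For several matrices, the first order was established by Guionnet and Maurel-Segala \cite{GMS}. Our purpose is to simplify the proof of their result.

Fix monomials $q_1,\dots,q_n$ in the non-commuting variables $X_1,\dots,X_m$, and write $q^*$ for the monomial $q$ read backwards. For $t\in\R^n$, put $|t|=\max_j|t_j|$ and
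$$V=V_t=\sum_{j=1}^n t_j(q_j+q_j^*).$$
Let $\mu_N$ be the probability measure with density proportional to $e^{-\frac N2\tr A^2}$ on the space $\Ha_N$ of $N\times N$ Hermitian matrices. The matrix model is the probability measure
$$\mu^N_V(d\bA)=e^{-N^2F_N(V)}\,e^{-N\tr V(\bA)}\prod_{i=1}^m\mu_N(dA_i),\qquad \bA=(A_1,\dots,A_m),$$
whose normalization defines the free energy $F_N(V)$. The empirical distribution is the linear form $\mun(P)=\frac1N\tr P(\bA)$ on $\cxm$. As in \cite{GMS}, there are two steps.

\medskip
$\bullet$ The first concerns linear forms $\tau$ on $\cxm$ which solve the Schwinger-Dyson equations
$$\tau(1)=1,\qquad \tau((X_i+\Da_iV)P)=\tau\otimes\tau(D_iP)\quad\mbox{for all $i$ and $P$}\eqno{\bf SD[V]}$$
and obey the growth condition
$$|\tau(P)|\le R^{\deg P}\quad\mbox{for all monomials $P$.}\eqno{\bf H(R)}$$
The derivatives $D_i$ and $\Da_i$ are recalled in Section \ref{deri}. For $k\in\N^n$, let $\Ma_k(P)$ be the number of planar maps with one star of type $P$ and, for each $j$, $k_j$ labeled stars of type $q_j$ or $q_j^*$ (see Section \ref{comb}). Define $\Ma_k$ in the same way, without the star of type $P$. We write $k!=\prod k_j!$ and $(-t)^k=\prod(-t_j)^{k_j}$.

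\begin{theo}[\cite{GMS}]\label{theo1}
For every $R>2$ there is $\epsilon>0$ such that the following holds on the ball $U=\{|t|<\epsilon\}$.
\begin{itemize}
\item For $t\in U$, exactly one linear form $\tau_t$ satisfies {\bf SD[$V_t$]} and {\bf H(R)}. It is real: $\tau_t(P^*)=\overline{\tau_t(P)}$.
\item For every monomial $P$,
\begin{equation}\label{series}
\tau_t(P)=\sum_{k\in\N^n}\frac{(-t)^k}{k!}\,\Ma_k(P),
\end{equation}
and the series converges absolutely on $U$. Thus $t\mapsto\tau_t(P)$ is analytic on $U$, and $(-1)^{\sum k_j}\partial_{t_1}^{k_1}\cdots\partial_{t_n}^{k_n}\tau_t(P)|_{t=0}=\Ma_k(P)$.
\end{itemize}
\end{theo}

$\bullet$ The second step identifies $\tau_t$ as the limit of the matrix model. For $c\in(0,1]$ we say, as in \cite{GMS2}, that $V$ is $c$-convex if $\bA\mapsto\tr V(\bA)+\frac{1-c}2\sum_i\tr A_i^2$ is convex on $\Ha_N^m$ for every $N$. Ordinary convexity is the case $c=1$.

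\begin{theo}[\cite{GMS}]\label{theo2}
For every $c\in(0,1]$ there is $\epsilon>0$ such that, if $|t|<\epsilon$ and $V_t$ is $c$-convex, then under $\mu^N_{V_t}$ we have $\mun(P)\to\tau_t(P)$ almost surely and in expectation for every polynomial $P$. Moreover,
$$\lim_{N\to\infty}F_N(V_t)=\sum_{k\ne0}\frac{(-t)^k}{k!}\,\Ma_k.$$
\end{theo}

In \cite{GMS}, the convergence of (\ref{series}) comes from a double induction which bounds its coefficients by products of Catalan numbers. The estimate written there yields {\bf H(R)} only for large $R$. Abdesselam and Anderson \cite{AA} gave another proof of convergence, which is the closest to ours. They bound the number of maps by a sum over trees, with a factor $2$ for each remaining half-edge. They deduce this from an exact formula, which rests on the Brydges-Kennedy-Abdesselam-Rivasseau forest formula, 't Hooft's expansion and asymptotic freeness.

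We obtain the same majorant directly from the classical coding of a map by a spanning tree and a system of parentheses \cite{Mu,WL}. We never count the trees. Summing one branch at a time shows that each branch of the root contributes at most $R$, as soon as
$$2+\kappa_t(R)\le R,\qquad\mbox{where}\quad\kappa_t(r)=2\sum_{j=1}^n|t_j|\,(\deg q_j)\,r^{\deg q_j-1}.$$
This gives convergence, analyticity and {\bf H(R)} together, for every $R>2$. The other two ingredients of Theorem \ref{theo1} come from \cite{GMS} and are proved again below. One is Tutte's decomposition \cite{Tu}. The other is the contraction argument for uniqueness, which we shorten by using a supremum in place of a weighted sum.

The proofs of Theorem \ref{theo2} in \cite{GMS,Gui} use Harg\'e's form \cite{Har} of the Brascamp-Lieb inequality, the theorems of Wigner and Voiculescu, and concentration of measure derived from the Bakry-Emery criterion. Later approaches \cite{GS,Jek,PS} prove more, with more elaborate tools. In \cite{GMS3} the norms of the matrices are bounded by changes of variables, but under a trapping condition, and the convex case is referred back to the Brascamp-Lieb inequality. We use none of these results. The observation which replaces the Brascamp-Lieb inequality is that, when the first row and column of each matrix vanish, the gradient of $\tr V$ in these entries is an explicit constant. We have not seen this argument elsewhere. Concentration is replaced by the second Schwinger-Dyson equation, a standard identity (see \cite{Gui2}).

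Sections \ref{sd} and \ref{mm} prove Theorems \ref{theo1} and \ref{theo2}. We do not revisit the complements in \cite{GMS} on non-convex models, free entropy and the Ising model.

\section{Schwinger-Dyson equations and planar maps}\label{sd}

\subsection{Non-commutative derivatives}\label{deri}

A monomial is a word in the $X_i$, possibly the empty word $1$. The involution $*$ is extended antilinearly to polynomials. The derivatives are the linear maps given on monomials by
$$D_iP=\sum_{P=P_1X_iP_2}P_1\otimes P_2,\qquad \Da_iP=\sum_{P=P_1X_iP_2}P_2P_1.$$
Throughout, the $2n$ entries of the list $q_1,q_1^*,\dots,q_n,q_n^*$ are regarded as distinct, even when some of them are equal as monomials. Let $S_i$ be the set of occurrences of the letter $X_i$ in this list. An element $s\in S_i$ is a factorization $Q_1X_iQ_2$ of some entry $q_j$ or $q_j^*$, and we set $t_s=t_j$ and $Q_s=Q_2Q_1$. Then $\Da_iV_t=\sum_{s\in S_i}t_sQ_s$, and
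\begin{equation}\label{kappa}
\sum_{s\in S_i}|t_s|\,r^{\deg Q_s}\le\kappa_t(r)\qquad(r>0).
\end{equation}
Note that $\kappa_t$ is non-decreasing. In this notation, {\bf SD[$V_t$]} says that $\tau(1)=1$ and, for all $i$ and all monomials $P$,
\begin{equation}\label{rec}
\tau(X_iP)=\sum_{P=P_1X_iP_2}\tau(P_1)\tau(P_2)-\sum_{s\in S_i}t_s\,\tau(Q_sP).
\end{equation}

\subsection{Uniqueness for small parameters}

\begin{lem}\label{unique}
Let $R>0$ and $\rho=R+1$. If $2+\kappa_t(\rho)<\rho$, then at most one solution of {\bf SD[$V_t$]} satisfies {\bf H(R)}.
\end{lem}

\begin{dem}
Let $\tau,\tau'$ be two such solutions and $\delta=\tau-\tau'$. The supremum $K$ of $|\delta(P)|\rho^{-\deg P}$ over all monomials is at most $2$. Subtract the two equations (\ref{rec}) and use $\tau\otimes\tau-\tau'\otimes\tau'=\delta\otimes\tau+\tau'\otimes\delta$. For $P$ of degree $p$, this gives
$$|\delta(X_iP)|\le 2K\sum_{a+b=p-1}\rho^aR^b+K\kappa_t(\rho)\rho^p\le K(2+\kappa_t(\rho))\,\rho^p,$$
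because the sum equals $\rho^p-R^p$. Since $\delta(1)=0$, we get $K\rho\le K(2+\kappa_t(\rho))$. Hence $K=0$.
\end{dem}

\subsection{Colored maps}\label{comb}

A \emph{star of type} $X_{i_1}\cdots X_{i_p}$ is a vertex with $p$ branches (half-edges) and a marked corner. Read clockwise from this corner, the branches have colors $i_1,\dots,i_p$. Marking the corner is the same as distinguishing the first branch. If $p=0$ the star is an isolated vertex. A \emph{planar map} is a connected graph drawn without crossings on the oriented sphere, obtained from finitely many stars by joining all their branches in pairs of equal color. Two maps are identified if they differ by an orientation-preserving homeomorphism which respects all decorations. The numbers $\Ma_k(P)$ and $\Ma_k$ count such maps, where for each $j$ there are $k_j$ stars labeled $1,\dots,k_j$, each of which is assigned one of the two types $q_j,q_j^*$.

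It is convenient to drop the labels. Let $\Ga(P)$ be the set of planar maps made of a distinguished star of type $P$, the \emph{root}, and any number of unlabeled stars with types in our list. These stars keep their marked corners. If $G\in\Ga(P)$ has $k_j$ non-root stars of type $q_j$ or $q_j^*$, its \emph{weight} is $w(G)=(-t)^k$. The set $\Ga(1)$ has one element, of weight $1$.

An automorphism of a connected map which fixes one branch fixes all of them, since it respects both the edges and the cyclic orders. So $G$ has exactly $k!$ distinct labelings, and
\begin{equation}\label{unlabel}
\sum_{G\in\Ga(P)}w(G)=\sum_{k\in\N^n}\frac{(-t)^k}{k!}\,\Ma_k(P).
\end{equation}
One side converges absolutely if and only if the other does.

\subsection{Graphical interpretation of the equations}

Equation (\ref{rec}) describes the removal of the first edge at the root.

\begin{lem}\label{tutte}
For every color $i$ and monomial $P$ there is a bijection
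$$\Ga(X_iP)\ \longrightarrow\ \bigsqcup_{P=P_1X_iP_2}\big(\Ga(P_1)\times\Ga(P_2)\big)\ \sqcup\ \bigsqcup_{s\in S_i}\Ga(Q_sP).$$
If $G$ is sent to $(G_1,G_2)$, then $w(G)=w(G_1)w(G_2)$. If $G$ is sent to $G'\in\Ga(Q_sP)$, then $w(G)=-t_s\,w(G')$.
\end{lem}

\begin{dem}
Let $e$ be the edge containing the first branch of the root.

Suppose that $e$ is a loop. Its other branch gives a factorization $P=P_1X_iP_2$. The loop bounds two discs, one containing the branches of $P_1$ and the other those of $P_2$. Shrinking it to a point produces two spheres, which carry maps $G_1\in\Ga(P_1)$ and $G_2\in\Ga(P_2)$ whose marked root corners lie where $e$ was. To invert this, attach the roots of $G_1$ and $G_2$ to each other at their marked corners, and separate $G_1$ from $G_2$ by a loop of color $i$.

Otherwise $e$ enters another star through an occurrence $s\in S_i$. The other branches of this star, read clockwise from $e$, spell $Q_s$. Contracting $e$ therefore gives a root of type $Q_sP$ and a map $G'\in\Ga(Q_sP)$. To invert this, split the root of $G'$ into two vertices joined by an edge of color $i$. One receives the first $\deg Q_s$ branches, and $s$ prescribes its type and marked corner. The other becomes the root, with the new edge as its first branch.

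The first operation shares out the non-root stars, and the second removes one of weight $-t_s$. This proves the claim on weights.
\end{dem}

\subsection{Existence of an analytic solution}

The following is the only estimate on maps that we need.

\begin{lem}\label{tree}
If $2+\kappa_t(R)\le R$, then $\sum_{G\in\Ga(P)}|w(G)|\le R^{\deg P}$ for every monomial $P$.
\end{lem}

\begin{dem}
Choose a spanning tree $T$ of $G$, and walk around $T$ starting from the marked corner of the root. Each edge outside $T$ is met twice, once at each of its branches. Write ``$($'' on the first and ``$)$'' on the second. These edges are disjoint arcs in the complement of a thin neighborhood of $T$, which is a disc. So they match the parentheses in the usual nested way, and can be recovered from them.

Define recursively a \emph{code of color $i$} to be either a parenthesis, or an element $s\in S_i$ followed by a list of codes whose colors are the letters of $Q_s$. The weight of a code is the product of the $|t_s|$ over all the $s$ appearing in it. Each branch of the root of $G$ has a code. If the branch is outside $T$, this is its parenthesis. Otherwise it is the occurrence $s$ through which it enters the next star, followed by the codes, defined in the same way, of the other branches of that star. The $\deg P$ codes at the root determine $G$, and the product of their weights is $|w(G)|$.

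It remains to see that the codes of any one color have total weight at most $R$. Let $u_h$ be the largest such total when only codes of depth at most $h$ are allowed. Then $u_0=2\le R$, and if $u_h\le R$, (\ref{kappa}) gives
$$u_{h+1}\le2+\max_i\sum_{s\in S_i}|t_s|\,u_h^{\deg Q_s}\le2+\kappa_t(R)\le R.$$
Letting $h\to\infty$ finishes the proof.
\end{dem}

\noindent{\bf Proof of Theorem \ref{theo1}.}
Choose $\epsilon>0$ so that
\begin{equation}\label{small}
\kappa_t(R+1)\le R-2
\end{equation}
for $|t|<\epsilon$. Then Lemmas \ref{unique} and \ref{tree} both apply. Define $\tau_t$ on monomials by (\ref{unlabel}). By Lemma \ref{tree}, the series converges absolutely and $\tau_t$ satisfies {\bf H(R)}. We have $\tau_t(1)=1$, and summing the weights in Lemma \ref{tutte} gives (\ref{rec}). Uniqueness is Lemma \ref{unique}. Finally, reflecting the sphere and exchanging the types $q_j$ and $q_j^*$ is a weight-preserving bijection from $\Ga(P)$ to $\Ga(P^*)$. As the weights are real, $\tau_t$ is a real linear form.\hfill$\Box$

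\medskip\noindent
{\bf Remark:} The value $R=2$ cannot be allowed. For $m=n=1$, $q_1=X_1^2$ and small $t<0$, the only solution of {\bf SD[$V_t$]} is the semicircle law of variance $(1+4t)^{-1}>1$.

\section{Convergence of matrix models}\label{mm}

In this section $V=V_t$ is $c$-convex and $\E$ is the expectation under $\mu^N_V$. Give $\Ha_N^m$ the inner product $\langle\bA,\bB\rangle=\sum_i\tr(A_iB_i)$. We write $|\cdot|$ for Euclidean norms of vectors and of tuples of matrices, and $\|\cdot\|$ for the operator norm. The density of $\mu_V^N$ is proportional to $e^{-NW}$, where $W(\bA)=\tr V(\bA)+\frac12|\bA|^2$.

The derivative of $\tr Q(\bA)$ in the direction $\bB$ is $\sum_i\tr(\Da_iQ(\bA)B_i)$. Since $\Da_iV$ is self-adjoint, it follows that $\nabla W(\bA)=(A_i+\Da_iV(\bA))_{i\le m}$. The convexity assumption gives
\begin{equation}\label{mono}
\langle\bA-\bB,\nabla W(\bA)-\nabla W(\bB)\rangle\ge c\,|\bA-\bB|^2.
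\end{equation}
In particular $e^{-NW}$ has Gaussian decay. So for every polynomial vector field $u:\Ha_N^m\to\Ha_N^m$, integration by parts yields
\begin{equation}\label{ibp}
\E[\dv u]=N\,\E\langle u,\nabla W\rangle.
\end{equation}
We apply this to two vector fields.

\subsection{The empirical distribution almost satisfies SD[V]}

Call \emph{trace polynomial} a polynomial in finitely many variables $\mun(Q)$, where neither the coefficients nor the monomials $Q$ depend on $N$. An example is the error in the Schwinger-Dyson equation,
$$\Delta_{i,P}=\mun((X_i+\Da_iV)P)-\mun\otimes\mun(D_iP).$$

\begin{lem}\label{defect}
If $P=P^*$, then $\Delta_{i,P}$ is real and $\E[\Delta_{i,P}^2]=N^{-2}\,\E[\Gamma]$ for some trace polynomial $\Gamma$.
\end{lem}

\begin{dem}
Let $u$ be the field whose $i$-th component is $P(\bA)$ and whose other components vanish. Its divergence is the trace of its differential, which may be computed after complexification. On complex matrices, $H\mapsto P_1(\bA)HP_2(\bA)$ has trace $\tr P_1(\bA)\tr P_2(\bA)$. Thus $\dv u=N^2\mun\otimes\mun(D_iP)$ and, with $\Delta=\Delta_{i,P}$,
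$$N\langle u,\nabla W\rangle-\dv u=N^2\Delta.$$
In particular $\Delta$ is real. Applying (\ref{ibp}) to the product $\Delta\cdot u$ gives $N^2\E[\Delta^2]=\E[\partial_u\Delta]$, where $\partial_u$ is the derivative along $u$. Since $\partial_u\mun(Q)=\mun((\Da_iQ)P)$, the function $\Gamma=\partial_u\Delta$ is a trace polynomial.
\end{dem}

\subsection{Convex models have bounded norms}

\begin{lem}\label{norm}
Assume $\kappa_t(1)\le1$, and let $L=6\sqrt m/c$. Then $\E\|A_i\|^{2N}\le L^{2N}$ for all $i$ and $N$.
\end{lem}

\begin{dem}
Write $\bA=x+\bB$, where $x$ keeps the first row and column of each $A_i$ and is zero elsewhere. Thus $x$ is the orthogonal projection of $\bA$ onto a subspace of real dimension $m(2N-1)$. Every non-constant monomial in $\bB$ has zero first row and column. So if $b_i$ denotes the constant term of $\Da_iV$,
$$\langle x,\nabla W(\bB)\rangle=\sum_ib_i(A_i)_{11}\ge-|x|,$$
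because $\sum_i|b_i|\le\kappa_t(1)\le1$. By (\ref{mono}),
$$\langle x,\nabla W(\bA)\rangle\ge c|x|^2-|x|\ge\frac c2|x|^2-\frac1{2c}.$$
The field $u=|x|^{2p}x$ has divergence $(m(2N-1)+2p)|x|^{2p}$. For integers $0\le p<N$, (\ref{ibp}) therefore gives
$$\E|x|^{2p+2}\le\frac2c\Big(2m+2+\frac1{2c}\Big)\E|x|^{2p}\le\frac{9m}{c^2}\,\E|x|^{2p}.$$
Hence $\E|x|^{2N}\le(L/2)^{2N}$.

The first column of $A_i$ has length at most $|x|$, and $\mu^N_V$ is invariant under simultaneous unitary conjugation. So $\E|A_iv|^{2N}\le(L/2)^{2N}$ for every unit vector $v\in\C^N$. Now take $v$ uniform on the unit sphere and independent of $\bA$. If $v_0$ is a unit eigenvector of $A_i$ for an eigenvalue of largest modulus, then $|A_iv|\ge\|A_i\|\,|v_0^*v|$. Given $\bA$, the variable $|v_0^*v|^2$ has the Beta$(1,N-1)$ law (it equals $1$ if $N=1$), whose $N$-th moment is $\binom{2N-1}{N}^{-1}\ge4^{-N}$. Thus $4^{-N}\E\|A_i\|^{2N}\le(L/2)^{2N}$.
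\end{dem}

\subsection{Limits of the empirical distribution and of the free energy}

\noindent{\bf Proof of Theorem \ref{theo2}.}
Let $R=2L\ge12$, and choose $\epsilon$ so that $\kappa_t(R+1)\le1$ for $|t|<\epsilon$. Then (\ref{small}) holds and Lemma \ref{norm} applies. By H\"older's inequality, if $Q_1,\dots,Q_l$ are monomials of total degree $p\le2N$,
\begin{equation}\label{holder}
\E|\mun(Q_1)\cdots\mun(Q_l)|\le L^p.
\end{equation}
So the expectation of any trace polynomial is bounded in $N$.

\medskip
$\bullet$ Realize the models for all $N$ on one probability space, in any way. By Lemma \ref{norm}, the event $\|A_i\|>R$ has probability at most $4^{-N}$. By Lemma \ref{defect}, $\E[\Delta_{i,P}^2]=O(N^{-2})$ for self-adjoint $P$. Both bounds are summable in $N$, and countably many self-adjoint polynomials span $\cxm$. Hence, almost surely, $\mun$ satisfies {\bf H(R)} for all large $N$, and $\Delta_{i,P}\to0$ for all $i$ and $P$.

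On this event the sequence $(\mun)$ is relatively compact for pointwise convergence, by diagonal extraction. Each limit point satisfies {\bf H(R)} and {\bf SD[$V_t$]}, so it equals $\tau_t$. This proves almost sure convergence. By (\ref{holder}), $\mun(P)$ is bounded in $L^2$, so its expectation converges too.

\medskip
$\bullet$ For $\lambda\in[0,1]$, the potential $V_{\lambda t}=\lambda V_t$ is again $c$-convex, because $c\le1$. Differentiating $F_N(\lambda V_t)$ in $\lambda$, we obtain
$$F_N(V_t)=-\int_0^1\mu^N_{V_{\lambda t}}[\mun(V_t)]\,d\lambda\ \longrightarrow\ -\int_0^1\tau_{\lambda t}(V_t)\,d\lambda,$$
where the convergence is dominated thanks to (\ref{holder}). Let $1_j$ be the $j$-th basis vector of $\N^n$. Taking the last labeled star of type $q_j$ or $q_j^*$ as the root shows that $\Ma_{k+1_j}=\Ma_k(q_j)+\Ma_k(q_j^*)$. Therefore, by (\ref{series}),
$$-\tau_{\lambda t}(V_t)=\sum_{k\neq0}(k_1+\dots+k_n)\,\lambda^{k_1+\dots+k_n-1}\,\frac{(-t)^k}{k!}\,\Ma_k.$$
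This series converges absolutely and uniformly on $[0,1]$. Integrating it term by term gives the stated limit.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AA} A. Abdesselam and G. W. Anderson. Counting colored planar maps free-probabilistically. arXiv:1203.3185.

\bibitem{APS} S. Albeverio, L. Pastur and M. Shcherbina. On the $1/n$ expansion for some unitary invariant ensembles of random matrices. {\it Comm. Math. Phys.} 224 (2001), 271--305.

\bibitem{BIPZ} E. Br\'ezin, C. Itzykson, G. Parisi and J.-B. Zuber. Planar diagrams. {\it Comm. Math. Phys.} 59 (1978), 35--51.

\bibitem{EML} N. M. Ercolani and K. D. T.-R. McLaughlin. Asymptotics of the partition function for random matrices via Riemann-Hilbert techniques and applications to graphical enumeration. {\it Int. Math. Res. Not.} (2003), 755--820.

\bibitem{Gui} A. Guionnet. {\it Large Random Matrices: Lectures on Macroscopic Asymptotics}. Lecture Notes in Math. 1957, Springer, 2009.

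\bibitem{Gui2} A. Guionnet. {\it Asymptotics of Random Matrices and Related Models: The Uses of Dyson-Schwinger Equations}. CBMS Regional Conference Series 130, Amer. Math. Soc., 2019.

\bibitem{GMS} A. Guionnet and E. Maurel-Segala. Combinatorial aspects of matrix models. {\it ALEA} 1 (2006), 241--279. Our comments refer to the version arXiv:math/0503064.

\bibitem{GMS2} A. Guionnet and E. Maurel-Segala. Second order asymptotics for matrix models. {\it Ann. Probab.} 35 (2007), 2160--2212.

\bibitem{GMS3} A. Guionnet and E. Maurel-Segala. Matrix models at low temperature. arXiv:2210.05239.

\bibitem{GS} A. Guionnet and D. Shlyakhtenko. Free diffusions and matrix models with strictly convex interaction. {\it Geom. Funct. Anal.} 18 (2009), 1875--1916.

\bibitem{Har} G. Harg\'e. A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces. {\it Probab. Theory Related Fields} 130 (2004), 415--440.

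\bibitem{tH} G. 't Hooft. A planar diagram theory for strong interactions. {\it Nuclear Phys. B} 72 (1974), 461--473.

\bibitem{Jek} D. Jekel. Conditional expectation, entropy, and transport for convex Gibbs laws in free probability. arXiv:1906.10051.

\bibitem{Mu} R. C. Mullin. On the enumeration of tree-rooted maps. {\it Canad. J. Math.} 19 (1967), 174--183.

\bibitem{PS} F. Parraud and K. Schnelli. The free energy of matrix models. arXiv:2310.12948.

\bibitem{Tu} W. T. Tutte. On the enumeration of planar maps. {\it Bull. Amer. Math. Soc.} 74 (1968), 64--74.

\bibitem{WL} T. R. S. Walsh and A. B. Lehman. Counting rooted maps by genus II. {\it J. Combin. Theory Ser. B} 13 (1972), 122--141.

\bibitem{Wig} E. P. Wigner. Characteristic vectors of bordered matrices with infinite dimensions. {\it Ann. of Math.} 62 (1955), 548--564.

\end{thebibliography}

\end{document}
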